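\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Zn}{\mathbb Z_2^n}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\tC}{\mathtt C}
\newcommand{\SV}{\mathcal S_{\mathtt C}}
\newcommand{\Fun}{[\![\mathtt C,\mathtt{AFMan}]\!]}
\newcommand{\pq}{p|\underline q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\id}{\mathrm{id}}

\title{The image of the Schwarz--Voronov embedding of $\mathbb Z_2^n$-manifolds}
\author{Claude}
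\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schwarz--Voronov embedding replaces a $\Zn$-manifold by the functor that assigns to each $\Zn$-Grassmann algebra $\La$ the Fr\'echet $\La_0$-manifold of its $\La$-points. Bruce, Ibarg\"uengoytia and Poncin proved that it is fully faithful and that its essential image consists of the locally trivial functors. We prove that local triviality is automatic: a smooth functor whose value at each $\La$ is a second-countable Hausdorff $\La_0$-manifold modelled on $\R^{\pq}(\La)$ is represented by a $\Zn$-manifold of dimension $\pq$. We also determine all classes of $\Zn$-Grassmann algebras over which the embedding remains fully faithful, and all classes closed under tensor products over which it is an equivalence with such functors. In particular, finite-dimensional algebras and manifolds suffice for every $n$.
\end{abstract}

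\maketitle

\section{Introduction}

A $\Zn$-manifold is a ringed space whose local coordinates carry degrees in $\Zn$ and commute up to the sign given by the scalar product of their degrees \cite{CGP}. For $n=1$ these are the supermanifolds. For $n\ge2$ some coordinates of non-zero degree are not nilpotent, and functions are formal power series in them.

In practice one often describes such a space by letting its coordinates take values in a variable Grassmann algebra $\La$. For supermanifolds this was made precise by Schwarz \cite{Sch} and Voronov \cite{Vor}. The $\La$-points form a manifold over the commutative algebra $\La_0$, and morphisms of supermanifolds are the natural transformations with $\La_0$-smooth components. Bruce, Ibarg\"uengoytia \& Poncin \cite{BIP} extended this to all $n$. They showed that the resulting \emph{Schwarz--Voronov embedding} is fully faithful \cite[Theorem 3.29]{BIP}. They also showed that a functor is representable if and only if it is \emph{locally trivial}, i.e., covered by open subfunctors that are isomorphic to functors of points of $\Zn$-domains \cite[Theorems 3.34 and 3.35]{BIP}. The embedding was then applied to linear $\Zn$-manifolds and linear actions in \cite{BIP2}.

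Local triviality asks for charts that are natural in $\La$, which is most of what one has to construct in order to obtain a $\Zn$-manifold. The same hypothesis appears in the representability theorem of Balduzzi, Carmeli \& Fioresi \cite{BCF}. In the approach of Molotkov \cite{Mol}, developed in \cite{AL,Sac,Schu}, a natural atlas is part of the definition of a supermanifold. Konechny \& Schwarz \cite{KS} consider general smooth functors, and likewise single out the supermanifolds by local triviality.

In this paper, we remove that hypothesis. Suppose that each value $\cF(\La)$ of a smooth functor is a second-countable Hausdorff $\La_0$-manifold modelled on the module $\R^{\pq}(\La)$. We assume no relation between the charts for different $\La$, and no continuity of $\cF(\psi)$ as a function of the algebra morphism $\psi$. We prove that \emph{$\cF$ is represented by a $\Zn$-manifold} (see Theorem~\ref{thm:main}). The assumptions are also necessary, so they describe the essential image of the embedding. To our knowledge the result is new already for $n=1$.

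We also settle how far the class of test algebras can be reduced. Over any class, \emph{the embedding is fully faithful as soon as it is faithful}, and this is decided by an explicit condition on the numbers of generators (see Theorem~\ref{thm:full}). Over a class closed under tensor products, it is an equivalence with the functors just described if and only if the degrees of the generators span $\Zn$ (see Theorem~\ref{thm:main} again).

\smallskip
\textbf{Methodology:} Over a fixed algebra, a $\La_0$-smooth map need not come from a $\Zn$-function. We show that it does, up to any given order, once enough auxiliary generators are set to zero. For $n=1$, this discrepancy and the use of spare generators to control it go back to Boyer \& Gitler \cite{BG} and Rogers \cite{Rog}. Applied to the maps $\cF(\psi)$, written in arbitrary charts, the construction yields a cocycle. Trivializing the cocycle gives germs of charts that are natural up to the given order. We pass to infinite order with a partition of unity, and extend the germs by rescaling the generators of $\La$. The use of rescaling is modelled on the homogeneity structures of Grabowski \& Rotkiewicz \cite{GR}. Their actions are smooth by assumption, whereas ours is not known in advance to be continuous; second countability makes up for this. The proof of fullness refines the argument behind the even rules \cite{DM} and the zero degree rules \cite{BIP2}.

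\smallskip
\textbf{Applications:} To construct a $\Zn$-manifold or a $\Zn$-Lie group from a smooth functor, it is now enough to find charts for one $\La$ at a time. Moreover, one may work only with tensor products of $n$ ordinary Grassmann algebras, so that the infinite-dimensional manifolds of \cite{BIP} can be avoided (see Corollary~\ref{cor:fin}). Functorially defined $\Zn$-graded supermanifolds already occur in \cite{Mol}, and we claim no novelty for the idea of using such products as probes.

\smallskip
\textbf{Arrangement:} Section~\ref{sec:rud} fixes notation and lists the results that we quote. The theorems are proved in Section~\ref{sec:main}, which ends with examples showing that hypotheses cannot be dropped. Appendix~\ref{app} contains two lemmas on $\La_0$-smooth maps.

\section{Rudiments of $\Zn$-manifolds and their $\La$-points}\label{sec:rud}

\subsection{The category of $\Zn$-Grassmann algebras}

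Throughout, $n\ge1$. A degree $\gamma\in\Zn$ is \emph{even} or \emph{odd} according to the value of $\langle\gamma,\gamma\rangle\in\mathbb Z_2$. The even degrees form a subgroup of index two. A \emph{$\Zn$-Grassmann algebra}, or just Grassmann algebra, is an algebra $\La=\R[[\theta]]$ of formal power series in finitely many generators of non-zero degrees, subject to
\[
\theta_i\theta_j=(-1)^{\langle\deg\theta_i,\deg\theta_j\rangle}\theta_j\theta_i .
\]
It carries the Fr\'echet topology of coefficientwise convergence. Its part of degree $\gamma$ is denoted by $\La_\gamma$. The subalgebra $\La_0$ is central and contains the product of any two elements of the same degree.

The \emph{order} of a monomial is the number of its factors, and the \emph{body} of a series is its constant term. We write
\[
a\equiv_k b\quad\text{if $a-b$ has no terms of order $\le k$,}
\]
and use the same notation for tuples of series and for maps with such values.

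A morphism $\psi\colon\La\to\La'$ is a unital degree-preserving algebra map. It is given by an arbitrary choice of images of the generators in the correct degrees, it is continuous, and it preserves $\equiv_k$. We call it \emph{linear} (resp., \emph{polynomial}) if these images are linear (resp., polynomial) in the generators of $\La'$. For $t\in\R$, the endomorphism $\delta_t$ multiplies every generator by $t$.

We write $A\otimes B$ for the Grassmann algebra on the generators of $A$ and of $B$, and we reorder tensor factors freely. The morphisms
\[
\iota_B\colon A\to A\otimes B,\qquad \ep_B\colon A\otimes B\to A
\]
adjoin the generators of $B$ and set them to zero, respectively.

\subsection{The functor of points over a test category}

A \emph{$\Zn$-domain} $\cU^{\pq}$ is an open set $\cU^p\subset\R^p$ with the sheaf $C^\infty[[\xi]]$, where $\underline q$ lists the numbers of formal coordinates $\xi$ in each non-zero degree. A \emph{$\Zn$-manifold} of dimension $\pq$ is a second-countable Hausdorff $\Zn$-ringed space that is locally isomorphic to such domains. We use two standard results. A morphism into a domain is the same as a tuple of functions of the correct degrees whose base map takes values in that domain \cite{CGP}. A morphism whose tangent map at a point is bijective is an isomorphism near that point \cite[Section 4.1]{CKP}.

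Let $\mathrm{pt}_\La$ be the one-point $\Zn$-manifold with function algebra $\La$, and let $M(\La)$ be the set of morphisms $\mathrm{pt}_\La\to M$. If the coordinates of $\R^{\pq}$ have degrees $\gamma_a$, then
\[
E(\La):=\R^{\pq}(\La)=\prod_a\La_{\gamma_a}.
\]
This is a Fr\'echet $\La_0$-module, on which algebra morphisms act componentwise. It contains $\R^p$ as the set of \emph{real points}, and $\cU^{\pq}(\La)$ is the open set of points with body in $\cU^p$. Write a point as $y=(x+\mathring x,\zeta)$, where $x$ is its body and $\zeta$ collects the components of non-zero degree. The value at $y$ of a function $F=\sum_\alpha\xi^\alpha F_\alpha(x)$ is
\begin{equation}\label{eq:eval}
F(y)=\sum_{\alpha,\beta}\frac1{\beta!}\,\mathring x^\beta\zeta^\alpha\,\partial^\beta F_\alpha(x).
\end{equation}

Smoothness of maps between Fr\'echet spaces is understood as in \cite{Ham}. Given $\psi\colon\La\to\La'$, a smooth map $f$ from an open subset of a Fr\'echet $\La_0$-module to a Fr\'echet $\La'_0$-module is \emph{$\psi$-smooth} if
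\[
d_yf(av)=\psi(a)\,d_yf(v)\qquad(a\in\La_0).
\]
By symmetry, the higher derivatives are then $\psi$-semilinear in this sense in each argument. For $\psi=\id$ we say \emph{$\La_0$-smooth}. A \emph{$\La_0$-manifold} modelled on a Fr\'echet $\La_0$-module is a manifold with an atlas in that module whose transition maps are $\La_0$-smooth. By a chart we mean any $\La_0$-diffeomorphism from an open subset onto an open subset of the model.

\begin{Definition}\label{def:type}
A \emph{test category} is a full subcategory $\tC$ of the category of Grassmann algebras that contains $\R$ and is closed under isomorphisms. A \emph{smooth functor} on $\tC$ is a functor $\cF$ such that each $\cF(\La)$ is a $\La_0$-manifold and each $\cF(\psi)$ is $\psi$-smooth. Smooth functors and natural transformations with $\La_0$-smooth components form a category $\Fun$.

A smooth functor is \emph{of type $\pq$} if each $\cF(\La)$ is second-countable, Hausdorff, and modelled on $\R^{\pq}(\La)$. It is \emph{of finite type} if it is of type $\pq$ for some $\pq$.
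\end{Definition}

From \cite[Theorems 3.22 and 3.25, Proposition 3.24]{BIP} we take the following facts. An atlas of a $\Zn$-manifold $M$ of dimension $\pq$ makes $M(\La)$ a Hausdorff $\La_0$-manifold modelled on $\R^{\pq}(\La)$. The maps $M(\psi)$ are $\psi$-smooth, and $\Zn$-morphisms induce $\La_0$-smooth maps. Since the atlas may be chosen countable, $M(-)$ is of type $\pq$. We thus have a functor
\[
\SV\colon\ \Zn\mathtt{Man}\to\Fun,\qquad M\mapsto M(-).
\]
When $\tC$ contains all Grassmann algebras, this is the Schwarz--Voronov embedding. A functor is \emph{representable} if it is isomorphic in $\Fun$ to some $M(-)$.

\begin{Remark}
The definition of the functor category in \cite{BIP} does not specify along which algebra morphism the derivative of $\cF(\psi)$ is semilinear. Like \cite{KS}, we take it to be $\psi$. Every representable functor satisfies this; see also Example~\ref{ex:module}.
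\end{Remark}

\section{Test categories and the Schwarz--Voronov embedding}\label{sec:main}

\subsection{Faithfulness and fullness}

We call a test category $\tC$ \emph{regular} if, for every finite sequence $\gamma_1,\dots,\gamma_l$ of non-zero degrees, there is $\La\in\tC$ with $\La_{\gamma_1}\cdots\La_{\gamma_l}\ne0$. The name is borrowed from the regular gradings of Regev \& Seeman \cite{RS}.

\begin{Lemma}\label{lem:sep}
Let $\tC$ be regular, and let $a$ be a non-zero element of an arbitrary Grassmann algebra $A$. Then $\chi(a)\neq0$ for some morphism $\chi\colon A\to\La$ with $\La\in\tC$.
\end{Lemma}

\begin{proof}
Let $\theta^\alpha$ be a monomial occurring in $a$. For some $\La\in\tC$, the product of $\alpha_1$ elements of degree $\deg\theta_1$, $\alpha_2$ elements of degree $\deg\theta_2$, and so on, is not identically zero. This product is symmetric in each group of arguments, since $\alpha_i\le1$ when $\theta_i$ is odd. By polarization there are $w_i\in\La_{\deg\theta_i}$ with $w^\alpha\ne0$. Put $\chi_t(\theta_i)=t_iw_i$. The coefficients of $\chi_t(a)$ are polynomials in $t$, and $t^\alpha$ occurs in at least one of them.
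\end{proof}

\begin{Lemma}\label{lem:mult}
Let $\tC$ be regular and let $\gamma_1,\dots,\gamma_l$ be non-zero degrees. Let
\[
T_\La\colon\La_{\gamma_1}\times\dots\times\La_{\gamma_l}\to\La\qquad(\La\in\tC)
\]
be a natural family of continuous $\La_0$-multilinear maps. Then $T_\La(u_1,\dots,u_l)=c\,u_1\cdots u_l$ for a unique $c\in\R$, independent of $\La$.
\end{Lemma}

\begin{proof}
Let the $u_i$ be monomials. Naturality under independent rescalings of the generators shows that $T(u)$ contains each generator exactly as often as $u_1,\dots,u_l$ together do. Hence $T(u)=c(u)\,u_1\cdots u_l$ with $c(u)\in\R$. In particular, $T(u)=0$ if the product vanishes. By continuity, it remains to show that $c(u)=c(w)$ for any two tuples of monomials with non-zero products, say $u$ in $\La'\in\tC$ and $w$ in $\La''\in\tC$.

Adjoin to $\La'\otimes\La''$ new generators $v_i$ of degree $\gamma_i$. Lemma~\ref{lem:sep} gives a morphism from the resulting algebra to some $\La\in\tC$ that does not annihilate $\prod_iu_iv_iw_i$. Denote the images by the same letters. Since $v_iw_i$ and $u_iv_i$ lie in $\La_0$,
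\[
\prod_i(v_iw_i)\,T_\La(u)=T_\La(u_1v_1w_1,\dots,u_lv_lw_l)=\prod_i(u_iv_i)\,T_\La(w).
\]
By naturality, the outer terms are $c(u)\prod_iu_iv_iw_i$ and $c(w)\prod_iu_iv_iw_i$.
\end{proof}

\begin{Theorem}\label{thm:full}
For any test category $\tC$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\SV$ is fully faithful;
\item[(ii)] $\SV$ is faithful;
\item[(iii)] $\tC$ is regular;
\item[(iv)] there is a basis $\mathcal B$ of $\Zn$ such that, for every $m$, some $\La\in\tC$ has at least one generator of each even degree in $\mathcal B$ and at least $m$ generators of each odd degree in $\mathcal B$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Clearly (i) implies (ii). If (iii) fails for $\gamma_1,\dots,\gamma_l$, take formal coordinates $\xi^i$ of these degrees. The functions $\xi^1\cdots\xi^l$ and $0$ define distinct morphisms that agree on all $\La$-points, $\La\in\tC$. Thus (ii) implies (iii).

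To deduce (iii) from (iv), expand each $\gamma_i$ in the basis and choose a corresponding monomial, never using an odd generator twice. Conversely, assume (iii) and fix $m\geq1$. Some $\La\in\tC$ contains a list of monomials with non-zero product in which each non-zero degree occurs $2^nm$ times. Call a generator of $\La$ scarce if it is odd and fewer than $m$ generators have its degree. There are fewer than $2^nm$ scarce generators, and each occurs in at most one monomial of the list. So the degrees of the other generators span $\Zn$ and contain a basis $\mathcal B_m$. One basis occurs for infinitely many $m$, which gives (iv).

We now deduce (i) from (iii).

\emph{Step 1. Reduction to functions on a domain.} A natural transformation $M(-)\to N(-)$ covers its $\R$-component, which is a smooth map between the base manifolds. In charts it is therefore given by natural families of $\La_0$-smooth maps
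\[
f_\La\colon\cU^{\pq}(\La)\to\La_\gamma .
\]
It suffices to show that such a family is the evaluation of a unique function $F$ of degree $\gamma$. The local morphisms so obtained then agree on overlaps and glue. Uniqueness follows from Lemma~\ref{lem:sep}, applied to $F(x,\xi)\in\R[[\xi]]$ for each real $x$.

\emph{Step 2. The map $f_\La$ is the sum of its Taylor series at real points.} Fix $x\in\cU^p$. For $v\in E(\La)$ with zero body, let $g(v)$ be the coefficient in $f_\La(x+v)$ of a fixed monomial of order $s$. Naturality gives $g(\delta_tv)=t^sg(v)$. Differentiating $s$ times at $t=0$ shows that $g$ is a polynomial of degree at most $s$. Hence
\begin{equation}\label{eq:taylor}
f_\La(x+v)=\sum_{l\ge0}\frac1{l!}\,d^l_xf_\La(v,\dots,v).
\end{equation}

\emph{Step 3. Construction of $F$.} Restrict the arguments of $d^l_xf_\La$ to the factors of $E(\La)$ belonging to formal coordinates $\xi^{a_1},\dots,\xi^{a_l}$. By Lemma~\ref{lem:mult}, the result is $c_{a_1\dots a_l}(x)\,u_1\cdots u_l$. Evaluation on one tuple with non-zero product shows that $c_{a_1\dots a_l}$ is smooth, and that it vanishes unless the degrees add up to $\gamma$. Put
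\[
F=\sum_{l\ge0}\frac1{l!}\sum_{a_1,\dots,a_l}c_{a_1\dots a_l}(x)\,\xi^{a_1}\cdots\xi^{a_l}.
\]
By $\La_0$-linearity, differentiation in the direction $u\in\La_0$ of a degree zero coordinate $x^a$ is $u\,\partial/\partial x^a$. Thus \eqref{eq:taylor} is the series \eqref{eq:eval}.
\end{proof}

\subsection{The symbol of a smooth map}\label{sec:symbol}

In Sections~\ref{sec:symbol}--\ref{sec:contr} we assume that $\tC$ is closed under $\otimes$ and that the degrees of the generators of its objects span $\Zn$. We can then fix one $Z\in\tC$ whose generators already have spanning degrees. Every $\gamma\neq0$ is the degree of a monomial $\mu_\gamma\in Z$ of order at most $n$. We also fix $\pq$, and hence $E$.

\begin{Definition}
An \emph{$A$-family} is a germ, at a point of $\R^p$, of a $\Zn$-morphism $\mathrm{pt}_A\times\R^{\pq}\to\R^{\pq}$.
\end{Definition}

The components of an $A$-family $F$ are series $\sum_\alpha\xi^\alpha F_\alpha(x)$ with smooth $A$-valued coefficients. In a congruence $F\equiv_kF'$, the order counts both the $\xi$ and the generators of $A$. Families are composed and inverted as morphisms $(\id,F)$ of $\mathrm{pt}_A\times\R^{\pq}$ to itself. Applying $\psi\colon A\to A'$ to the coefficients gives an $A'$-family $\psi F$. Formula \eqref{eq:eval} defines an $A_0$-smooth map $y\mapsto F(y)$ on the points of $E(A)$ with suitable body. We have
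\[
(G\circ F)(y)=G(F(y)),\qquad \psi(F(y))=(\psi F)(\psi y),\qquad\psi(G\circ F)=\psi G\circ\psi F,
\]
and all these operations respect $\equiv_k$. Translation by an element of $E(A)$ is an invertible $A$-family.

For an integer $k\ge n$, we introduce the auxiliary algebras
\begin{equation}\label{eq:aux}
P=Z^{\otimes k},\qquad K=Z^{\otimes(2nk+2)},\qquad L=P\otimes K .
\end{equation}
The algebra $K$ will give the existence of symbols, and $P$ their uniqueness.

\begin{Lemma}\label{lem:semi}
Let $\psi\colon A\to A'$ be a morphism, let $l\le nk+1$, and let
\[
T\colon(A\otimes K)_{\gamma_1}\times\dots\times(A\otimes K)_{\gamma_l}\to(A'\otimes K)_\gamma
\]
be continuous and $(\psi\otimes\id_K)$-semilinear in each argument. Then
\[
\ep_KT(u_1,\dots,u_l)=(\psi\ep_Ku_1)\cdots(\psi\ep_Ku_l)\,c
\]
for some $c\in A'$ of degree $\gamma+\sum_i\gamma_i$. If $T$ depends smoothly on a parameter, so may $c$.
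\end{Lemma}

\begin{proof}
Arguments of degree zero can be pulled out, so we assume that all $\gamma_i\ne0$. Choose copies $\mu_i$ and $\nu_i$ of $\mu_{\gamma_i}$ in $2l$ different tensor factors of $K$, and put $\omega=\prod_i\mu_i\nu_i\ne0$. Writing $\tilde u=(\psi\otimes\id_K)u$, we get
\begin{equation}\label{eq:omega}
\omega\,T(u_1,\dots,u_l)=T(u_1\mu_1\nu_1,\dots,u_l\mu_l\nu_l)=\prod_i(\tilde u_i\mu_i)\,T(\nu_1,\dots,\nu_l).
\end{equation}
Expand both sides in the monomials of $K$, with coefficients in $A'$ written on the left. The coefficient of $\omega$ on the left-hand side is $\ep_KT(u)$. By linearity and continuity, we may assume that $u_i=a_i\lambda_i$, where $a_i\in A$ and $\lambda_i$ is a monomial of $K$.

If all $\lambda_i=1$, the coefficient of $\omega$ on the right is $\psi(a_1)\cdots\psi(a_l)\,c$. Here $c$ is the coefficient of $\omega$ in $\mu_1\cdots\mu_l\,T(\nu_1,\dots,\nu_l)$, up to a sign that depends only on the $\gamma_i$.

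If some $\lambda_i\ne1$, then \eqref{eq:omega} shows that $\ep_KT(u)=0$ unless $\lambda_i$ divides $\nu_1\cdots\nu_l$. Exchanging the $\mu$ and the $\nu$, it also vanishes unless $\lambda_i$ divides $\mu_1\cdots\mu_l$. These two monomials share no generator, so $\ep_KT(u)=0$, as required.
\end{proof}

\begin{Proposition}\label{prop:symbol}
Let $\psi\colon A\to A'$ be a morphism, and let $f\colon E(A\otimes L)\to E(A'\otimes L)$ be a $(\psi\otimes\id_L)$-smooth germ at a point $b$. Put $\bar y=(\psi\otimes\id_P)\ep_Ky$. There is an $(A'\otimes P)$-family $F$, based at the body of $b$, such that
\begin{equation}\label{eq:F}
\ep_Kf(y)\equiv_{nk}F(\bar y)\qquad\text{for $y$ near $b$}.
\end{equation}
This relation determines the $A'$-family $[f]:=\ep_PF$ up to $\equiv_k$.
\end{Proposition}

\begin{proof}
\emph{Existence.} After a translation, $b=0$. Write $y=x+v$, where $x$ is the body and $v=(\mathring x,\zeta)$, and apply Taylor's formula of order $nk$ at $x$, with integral remainder. We use Lemma~\ref{lem:semi} for the morphism $\psi\otimes\id_P$. It shows that $\ep_Kd^{nk+1}_{x+tv}f(v,\dots,v)$ is a sum of terms containing $nk+1$ factors with zero body. So the remainder does not contribute to \eqref{eq:F}. The lemma also gives, for $l\le nk$,
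\[
\frac1{l!}\,\ep_Kd_x^lf(\zeta,\dots,\zeta)=\sum_{|\alpha|=l}\bar\zeta^\alpha F_\alpha(x),
\]
with smooth coefficients $F_\alpha$ of the correct degrees. By semilinearity, derivatives in the direction $\mathring x$ are expressed through derivatives in the real variable $x$. Hence
\[
\ep_Kf(y)\equiv_{nk}\sum_{|\alpha|+|\beta|\le nk}\frac1{\beta!}\,\big(\overline{\mathring x}\big)^\beta\,\bar\zeta^\alpha\,\partial^\beta F_\alpha(x),
\]
and $F=\sum_{|\alpha|\le nk}\xi^\alpha F_\alpha$ satisfies \eqref{eq:F}.

\emph{Uniqueness.} Let $D=\sum_\alpha\xi^\alpha D_\alpha(x)$ be a component of the difference of two solutions, precomposed with the translation by $\bar b$. We must show that $\ep_PD\equiv_k0$. Taking $y=b+v$ gives $D(v)\equiv_{nk}0$ for all small $v\in E(P)$. Let $v$ have real degree zero components $x$ and further components $t_aw_a$, and compare powers of the small real numbers $t_a$. This gives
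\[
w^\alpha D_\alpha(x)\equiv_{nk}0
\]
for all small $x$, all $\alpha$, and all $w_a\in P_{\gamma_a}$.

Fix a non-zero monomial $\xi^\alpha$ with $|\alpha|\le k$. Let $w_a$ be a sum of $\alpha_a$ copies of $\mu_{\gamma_a}$, with all $|\alpha|$ copies in different tensor factors of $P$. Then $w^\alpha$ is homogeneous of order at most $n|\alpha|$. It is non-zero, since it contains the product of all these copies with coefficient $\pm\alpha!$. The part of $w^\alpha D_\alpha(x)$ of that same order in the generators of $P$ is $w^\alpha\ep_PD_\alpha(x)$, and its two factors involve disjoint sets of generators. Thus $\ep_PD_\alpha(x)$ has no terms of order $\le n(k-|\alpha|)$, and so $\xi^\alpha\ep_PD_\alpha\equiv_k0$.
\end{proof}

We call $[f]$ the \emph{symbol} of $f$ relative to $L$. It depends only on the $\equiv_{nk}$-class of $f$. As \eqref{eq:F} holds on a neighbourhood of $b$, the same $F$ computes the symbol at all points close to $b$. The map $\psi\otimes\id_L$ itself has symbol $\id$. Applying $\ep_P$ to \eqref{eq:F} gives
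\begin{equation}\label{eq:symb}
\ep_Lf(y)\equiv_k[f](\psi\ep_Ly).
\end{equation}

\begin{Corollary}\label{cor:chain}
If $f'$ is a $(\psi'\otimes\id_L)$-smooth germ at $f(b)$, where $\psi'\colon A'\to A''$, then
\[
[f'\circ f]\equiv_k[f']\circ\psi'[f].
\]
If moreover $\psi'\psi=\id$ and $f'\circ f=\id$, then $[f]$ is invertible.
\end{Corollary}

\begin{proof}
If $F$ and $F'$ satisfy \eqref{eq:F} for $f$ and $f'$, then $F'\circ(\psi'\otimes\id_P)F$ satisfies it for $f'\circ f$. This gives the first claim. In the second, it follows that $\ep_{A}[f']\circ\ep_{A'}[f]\equiv_k\id$. As $k\ge1$, the tangent map of $\ep_{A'}[f]$ is bijective. The tangent map of $(\id,[f])$ is block triangular, with the identity and this map on the diagonal. So the inverse function theorem for $\Zn$-manifolds applies.
\end{proof}

\subsection{Natural charts of finite order}

Let $\cF$ be a smooth functor of type $\pq$ on $\tC$. From now on, $A$ and $A'$ denote objects of $\tC$. The manifold $\cF(\R)$ is a retract of each $\cF(A)$. We identify it with its image, whose elements we call real points. Every $\cF(\psi)$ sends a real point $x$ to $x$.

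\begin{Definition}
Let $U\subset\cF(\R)$ be open and let $k\ge n$. A \emph{$k$-chart} $j$ over $U$ assigns to each $A$ and each $x\in U$ the $\equiv_k$-class of a germ $j_A=j_{A,x}$ at $x$ of a chart of $\cF(A)$, in such a way that
\begin{enumerate}
\item[(a)] a representative of $j_{A,x}$ also represents $j_{A,x'}$ for all $x'$ close to $x$;
\item[(b)] $j_{A'}\circ\cF(\psi)\equiv_k\psi\circ j_A$ as germs at $x$, for all $\psi\colon A\to A'$ and $x\in U$.
\end{enumerate}
\end{Definition}

The germs $j_{\R,x}$ form a local diffeomorphism $j_\R\colon U\to\R^p$. By Lemma~\ref{lem:ift}, an $A_0$-smooth germ that is $\equiv_n$ to a chart germ is itself a chart germ.

\begin{Proposition}\label{prop:exist}
For each $k\ge n$, every point of $\cF(\R)$ has a neighbourhood over which there is a $k$-chart.
\end{Proposition}

\begin{proof}
Take $L$ as in \eqref{eq:aux}. Fix a chart $\phi$ of $\cF(L)$ around the given point, and let $U$ be the set of real points in its domain. Let $x\in U$, and choose for each $A$ any chart $\phi_A$ of $\cF(A\otimes L)$ around $x$. For $\psi\colon A\to A'$, consider the symbols
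\[
H_A=\big[\phi_A\circ\cF(\iota_A)\circ\phi^{-1}\big],\qquad
H_\psi=\big[\phi_{A'}\circ\cF(\psi\otimes\id_L)\circ\phi_A^{-1}\big].
\]
By Corollary~\ref{cor:chain}, $H_A$ is invertible and $H_{A'}\equiv_kH_\psi\circ\psi H_A$. Define $A_0$-smooth germs at $x$, from $\cF(A)$ to $E(A)$, by
\[
g_A=\ep_L\circ\phi_A\circ\cF(\iota_L),\qquad j_A=H_A^{-1}\circ g_A .
\]

\emph{Step 1. Conditions {\rm(a)} and {\rm(b)}.} Functoriality and \eqref{eq:symb} give $g_{A'}\circ\cF(\psi)\equiv_kH_\psi\circ\psi\circ g_A$. Hence
\[
j_{A'}\circ\cF(\psi)\equiv_k(\psi H_A)^{-1}\circ\psi\circ g_A=\psi\circ j_A,
\]
which is (b). The same computation, for $\psi=\id$ and two choices of $\phi_A$, shows that the class of $j_A$ does not depend on $\phi_A$. One choice of $\phi_A$ and of a representative of $H_A$ serves for all $x'$ close to $x$, so (a) holds.

\emph{Step 2. The germ $j_A$ is a chart.} Let $L'$ be a second copy of $L$, and let $\phi'$ be a chart of $\cF(A\otimes L')$ around $x$. The germ $\phi_{A\otimes L'}\circ\cF(\iota_L)\circ\phi'^{-1}$ is $(\iota_L\otimes\id_{L'})$-smooth. Its symbol $D$ relative to $L'$ is an $(A\otimes L)$-family, which is invertible by Corollary~\ref{cor:chain}. By \eqref{eq:symb},
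\[
\ep_{L'}\circ g_{A\otimes L'}\equiv_k(\ep_LD)\circ\ep_{L'}\circ\phi'.
\]
Together with (b), this gives
\[
j_A\circ\cF(\ep_{L'})\equiv_k(\ep_{L'}H_{A\otimes L'})^{-1}\circ(\ep_LD)\circ\ep_{L'}\circ\phi'.
\]
The right-hand side has surjective derivative. So $d_xj_A$ is onto up to $\equiv_k$, and Lemma~\ref{lem:ift} applies.
\end{proof}

\begin{Proposition}\label{prop:compare}
Let $k\ge n$, and let $j$ and $j'$ be $nk$-charts over $U$. Every point of $U$ has a neighbourhood over which $j'_A\equiv_kG\circ j_A$ for all $A$, where $G$ is an isomorphism of $\Zn$-domains.
\end{Proposition}

\begin{proof}
Choose representatives at $x\in U$, and put $\tau_A=j'_A\circ j_A^{-1}$. Let $G=[\tau_L]$, which is an invertible $\R$-family. The germ $\sigma=j_{A\otimes L}\circ\cF(\iota_A)\circ j_L^{-1}$ and its analogue $\sigma'$ for $j'$ are $\equiv_{nk}\iota_A$, so they have symbol $\id$. Since $\tau_{A\otimes L}\circ\sigma=\sigma'\circ\tau_L$, we get $[\tau_{A\otimes L}]\equiv_kG$. By (b) and \eqref{eq:symb},
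\[
j'_A\equiv_k\ep_L\circ\tau_{A\otimes L}\circ j_{A\otimes L}\circ\cF(\iota_L)
\equiv_kG\circ\ep_L\circ j_{A\otimes L}\circ\cF(\iota_L)\equiv_kG\circ j_A .
\]
As $G$ is computed from $\tau_L$ alone, (a) shows that one representative of it serves on a neighbourhood of $x$ that does not depend on $A$.
\end{proof}

\begin{Proposition}\label{prop:tower}
Every point of $\cF(\R)$ has a neighbourhood $U$ over which there are $k$-charts $j^k$, for all $k\ge n$, such that $j^{k+1}\equiv_kj^k$ and the common map $j_\R$ is a diffeomorphism onto an open set $\cU^p\subset\R^p$.
\end{Proposition}

\begin{proof}
We construct $j^k$ as an $nk$-chart. Proposition~\ref{prop:exist} gives $j^n$, and we shrink $U$ so that $j_\R$ is injective. Suppose that $j^k$ has been constructed. Cover $U$ by open sets $U_s$ carrying $n(k+1)$-charts $g^s$. By Proposition~\ref{prop:compare}, after refining the cover and composing with $\Zn$-isomorphisms, we have $g^s\equiv_kj^k$ over $U_s$.

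Let $(\rho_s)$ be a locally finite smooth partition of unity on $\cU^p$ subordinate to the sets $j_\R(U_s)$. View the $\rho_s$ as degree zero functions on $\cU^{\pq}$, and put
\[
j^{k+1}_{A,x}(y)=\sum_s\rho_s\big(g^s_A(y)\big)\,g^s_A(y),
\]
summing over the finitely many $s$ with $j_\R(x)\in\operatorname{supp}\rho_s$. These germs are $A_0$-smooth and satisfy (a) and (b) to order $n(k+1)$. They are $\equiv_kj^k_A$, because $\sum_s\rho_s=1$. In particular, they are chart germs.
\end{proof}

\subsection{Contraction onto the real points}\label{sec:contr}

The germs $j^k_A$ need not have a common domain. To extend them, we use the maps
\[
h_t=\cF(\delta_t)\colon\cF(A)\to\cF(A),\qquad h=h_{1/2}.
\]
We have $h_sh_t=h_{st}$. For $t\ne0$ the map $h_t$ is a diffeomorphism, and $h_0$ is the retraction onto the real points. Nothing is known so far about the dependence on $t$. The next lemma is the only place where we use second countability of $\cF(A)$ for $A\neq\R$.

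\begin{Lemma}\label{lem:count}
Let $y\in\cF(A)$ and let $W$ be an open neighbourhood of $h_0y$. Then $h_ty\in W$ for some $t\neq0$.
\end{Lemma}

\begin{proof}
For a generator $\theta$ of $A$, let $\theta'$ and $\theta''$ be its two copies in $A\otimes A$. Define $\lambda_t\colon A\to A\otimes A$ and $\pi_s\colon A\otimes A\to A$ by
\[
\lambda_t(\theta)=\theta'+t\theta'',\qquad\pi_s(\theta')=-s\theta,\qquad\pi_s(\theta'')=\theta .
\]
Then $\pi_s\lambda_t=\delta_{t-s}$. Put $y_t=\cF(\lambda_t)y$. If the claim fails, the open set $\cF(\pi_s)^{-1}(W)$ contains $y_s$, but no $y_t$ with $t\ne s$. The $y_t$ then form an uncountable discrete subspace of the second-countable space $\cF(A\otimes A)$, which is impossible.
\end{proof}

Fix $U$ and $(j^k)$ as in Proposition~\ref{prop:tower}, and let $\cF|_U$ be the open subfunctor with $\cF|_U(A)=h_0^{-1}(U)$.

\begin{Proposition}\label{prop:contr}
Every $x\in U$ has arbitrarily small open neighbourhoods $W$ in $\cF(A)$ with $h(W)\subset W$ and $h_0(W)\subset W$. Moreover, $h^iy\to h_0y$ as $i\to\infty$, for every $y\in\cF|_U(A)$.
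\end{Proposition}

\begin{proof}
We work in a fixed chart around $x$ and use the notation of Appendix~\ref{app}. Choose an arbitrarily small box around $x$, of depth $m$ say, that lies in $\cF|_U(A)$ and is mapped into the chart by $h$ and $h_0$. By Lemma~\ref{lem:tri}, these two maps induce maps on an open subset of the finite-dimensional space $E^{(\le m)}$.

Take $k\ge(m+1)(n+1)$. By Lemma~\ref{lem:tri} again, $j^k_A$ induces a germ of a diffeomorphism of $E^{(\le m)}$. By (b), this germ sends $x^{(\le m)}$ to a real point and conjugates the two induced maps to $\delta_{1/2}$ and $\delta_0$. Let $W'$ be the preimage of a small Euclidean ball, in the monomial basis, centred at that real point. Then $W=W'\times\prod_{l>m}E^{(l)}$ lies in the box and is invariant under $h$ and $h_0$. For $y\in W$, put $y_i=h^iy$ and $z=h_0y$. The conjugation shows that $y_i^{(\le m)}\to z^{(\le m)}$.

We prove $y_i^{(l)}\to z^{(l)}$ for $l>m$ by induction on $l$. Formula \eqref{eq:tri} for $h$, the equality $hz=z$, and the induction hypothesis give
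\[
y_{i+1}^{(l)}-z^{(l)}=S_l\big(y_i^{(0)}\big)\big(y_i^{(l)}-z^{(l)}\big)+o(1).
\]
The matrices $S_l(y_i^{(0)})$ tend to the map induced by $d_zh$ on $\fn^lE/\fn^{l+1}E$. For large $k'$, the derivative of $j^{k'}_{A,z}$ conjugates this map to $\delta_{1/2}$. As $l\geq1$, it has operator norm at most $1/2$ for a suitable norm. The convergence follows.

Finally, let $y$ be any point with $h_0y=x$. By Lemma~\ref{lem:count}, $h_ty\in W$ for some $t\ne0$. Hence $h^iy=h_{1/t}h^i(h_ty)\to h_{1/t}x=x$.
\end{proof}

\subsection{Representability without local triviality}

\begin{Theorem}\label{thm:main}
Let $\tC$ be a test category that is closed under tensor products. If the degrees of the generators of its objects span $\Zn$, then every smooth functor of type $\pq$ on $\tC$ is represented by a $\Zn$-manifold of dimension $\pq$, and $\SV$ is an equivalence between $\Zn\mathtt{Man}$ and the full subcategory of $\Fun$ of functors of finite type. Otherwise $\SV$ is not faithful.
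\end{Theorem}

In particular, the equivalence holds over the category of all $\Zn$-Grassmann algebras.

\begin{proof}
If the degrees do not span, there is $\gamma$ with $\La_\gamma=0$ for all $\La\in\tC$, and $\SV$ is not faithful by Theorem~\ref{thm:full}. If they span, the tensor powers of $Z$ verify condition (iv) of that theorem, so $\SV$ is fully faithful. It remains to represent a functor $\cF$ of type $\pq$. Let $U$, $\cU^p$ and $(j^k)$ be as in Proposition~\ref{prop:tower}.

\emph{Step 1. We extend the germs to a map $\Phi_A\colon\cF|_U(A)\to\cU^{\pq}(A)$.} Let $y\in\cF|_U(A)$ and $x=h_0y$. Since $h^iy\to x$, condition (b) shows that the $\equiv_k$-class of
\[
\delta_{2^i}\,j^k_{A,x}(h^iy)
\]
is, for large $i$, independent of $i$ and of the representative. These classes are compatible as $k$ varies, and so define an element $\Phi_A(y)\in E(A)$. By construction,
\begin{equation}\label{eq:equiv}
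\Phi_A\circ h=\delta_{1/2}\circ\Phi_A .
\end{equation}
Condition (b) for $A\to\R$ and for $\R\to A$ shows that $\Phi_A(y)$ has body $j_\R(x)$, and that $\Phi_A(x)=j_\R(x)$.

Fix $k$, a point $x\in U$, and a representative $j$ of $j^k_{A,x}$. Take $W$ as in Proposition~\ref{prop:contr}, so small that $j$ is defined on $W$, satisfies $j\circ h\equiv_k\delta_{1/2}\circ j$ there, and represents $j^k_{A,x'}$ at all real points $x'\in W$. Then
\begin{equation}\label{eq:germ}
\Phi_A\equiv_kj\quad\text{on }W,
\end{equation}
and hence $\Phi_A\equiv_k\delta_{2^i}\circ j\circ h^i$ on $h^{-i}(W)$. The latter map is $A_0$-smooth, and the sets $h^{-i}(W)$ cover $\cF|_U(A)$ as $x$ and $i$ vary. Since $k$ is arbitrary, $\Phi_A$ is $A_0$-smooth.

\emph{Step 2. The map $\Phi_A$ is an $A_0$-diffeomorphism.} By \eqref{eq:germ} and Lemma~\ref{lem:ift}, it is a local diffeomorphism at each real point. By \eqref{eq:equiv} and Proposition~\ref{prop:contr}, it is then a local diffeomorphism everywhere.

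If $\Phi_A(y)=\Phi_A(y')$, then $h_0y=h_0y'$, as $j_\R$ is injective. For large $i$, the points $h^iy$ and $h^iy'$ lie in a neighbourhood on which $\Phi_A$ is injective, and they have the same image. So $y=y'$. If $z\in\cU^{\pq}(A)$, then $\delta_{2^{-i}}z$ tends to a real point, and so lies in the image of $\Phi_A$ for large $i$. By \eqref{eq:equiv}, $z$ lies in the image too.

\emph{Step 3. The maps $\Phi_A$ are natural.} We use them to identify $\cF|_U(A)$ with $\cU^{\pq}(A)$. Call a morphism $\psi\colon A\to A'$ \emph{good} if $\cF(\psi)y=\psi y$ for all $y$. Composites of good morphisms are good, and $\delta_{1/2}$ is good. By (b) and \eqref{eq:germ}, for any $\psi$ and $k$ we have $\cF(\psi)y\equiv_k\psi y$ near the real points.

Suppose that $\psi w=\delta_{1/2}\psi$ for a good endomorphism $w$ that multiplies each generator by a number in $(0,1)$. Then $w^iy$ tends to a real point. So, for given $k$ and large $i$,
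\[
\delta_{2^{-i}}\cF(\psi)y=\cF(\psi)(w^iy)\equiv_k\psi w^iy=\delta_{2^{-i}}\psi y .
\]
Hence $\psi$ is good. With $w=\delta_{1/2}$, this shows that all linear morphisms are good.

Now let $\psi$ be polynomial, say $\psi(\theta)=\sum_{d=1}^s\psi_d(\theta)$ with $\psi_d(\theta)$ homogeneous of order $d$. Denote by $\theta_{[d]}$ the copy of $\theta$ in the $d$-th factor of $A^{\otimes s}$. Then $\psi$ is the composite of
\[
A\to A^{\otimes s},\ \ \theta\mapsto\sum_d\theta_{[d]},\qquad\text{and}\qquad A^{\otimes s}\to A',\ \ \theta_{[d]}\mapsto\psi_d(\theta).
\]
The first morphism is linear. The preceding argument applies to the second, with the linear morphism $w(\theta_{[d]})=2^{-d}\theta_{[d]}$. So polynomial morphisms are good.

Finally, let $\psi$ be arbitrary and fix $k$. The even degrees do not span $\Zn$, so $Z$ has an odd generator. Let $\eta_1,\dots,\eta_{2k}$ be its copies in $Z^{\otimes2k}$, and put $\nu=\sum_{i=1}^k\eta_{2i-1}\eta_{2i}$. This element has degree zero and satisfies $\nu^k\ne0=\nu^{k+1}$. Define $\chi\colon A'\to A'\otimes Z^{\otimes2k}$ by $\chi(\theta)=\nu\theta$. If $a_d$ is the part of order $d$ of $a\in A'$, then
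\[
\chi(a)=\sum_{d\le k}\nu^da_d .
\]
Thus $\chi$ and $\chi\psi$ are polynomial, and $\chi(a)=0$ if and only if $a\equiv_k0$. It follows that $\chi\,\cF(\psi)y=\cF(\chi\psi)y=\chi\psi y$, and so $\cF(\psi)y\equiv_k\psi y$. As $k$ is arbitrary, $\psi$ is good.

\emph{Step 4. Gluing.} We have shown that $\cF$ is locally trivial, and we conclude as in \cite[Theorem 3.34]{BIP}. Cover $\cF(\R)$ by open sets $U_\alpha$ with isomorphisms $\Phi^\alpha\colon\cF|_{U_\alpha}\to\cU^{\pq}_\alpha(-)$. By Theorem~\ref{thm:full}, the transitions $\Phi^\beta\circ(\Phi^\alpha)^{-1}$ come from unique isomorphisms of $\Zn$-domains, and these satisfy the cocycle condition. They define a $\Zn$-manifold $M$ on the second-countable Hausdorff space $\cF(\R)$. The $\Phi^\alpha$ glue to an isomorphism $\cF\simeq M(-)$.
\end{proof}

For the next statement, let $Z$ have one generator in each degree of the standard basis of $\Zn$. These degrees are odd and mutually orthogonal. So $Z^{\otimes m}$ is the ordinary tensor product of $n$ exterior algebras on $m$ generators each, and it has dimension $2^{nm}$.

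\begin{Corollary}\label{cor:fin}
The category $\Zn\mathtt{Man}$ is equivalent to the category of smooth functors of finite type on the algebras $Z^{\otimes m}$, $m\ge0$. All values of these functors are finite-dimensional manifolds.
\end{Corollary}

\begin{Corollary}
Let $\tC$ be closed under tensor products, with spanning degrees. A smooth functor of finite type on $\tC$, with natural group structures whose operations are $\La_0$-smooth, is represented by a $\Zn$-Lie group.
\end{Corollary}

\begin{proof}
The functor is represented by some $G$. Product charts give $(G\times G)(-)\simeq G(-)\times G(-)$. By full faithfulness, the operations come from $\Zn$-morphisms that satisfy the group axioms.
\end{proof}

\subsection{Sharpness of the hypotheses}

In the first two examples, $\tC$ is closed under tensor products and has spanning degrees.

\begin{Example}[second countability]
The following variant of the Pr\"ufer surface shows that `second-countable' cannot be replaced by `connected and separable'. Fix $\gamma\neq0$. For each $\lambda\in\La_\gamma$, take a copy of $\La_0\times\La_\gamma$, with points $(x,\xi)_\lambda$. Let $\cF(\La)$ be obtained by identifying
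\[
(x,\xi)_\lambda\quad\text{with}\quad\big(x,\ \xi+x^{-1}(\lambda-\lambda')\big)_{\lambda'}
\]
whenever $x$ is invertible. Put $\cF(\psi)(x,\xi)_\lambda=(\psi x,\psi\xi)_{\psi\lambda}$. This is a smooth functor with the correct model spaces.

Each $\cF(\La)$ is connected and separable, since any one of the copies is dense. It is also Hausdorff: for $\lambda\ne\lambda'$, the lowest-order part of $x^{-1}(\lambda-\lambda')$ diverges as the body of $x$ tends to $0$, so the gluing maps have closed graphs. But if $\La_\gamma\ne0$, the fibre of $\cF(\La)\to\cF(\R)=\R$ over $0$ is disconnected. The fibres of $M(\La)\to M(\R)$ are connected, so $\cF$ is not representable.
\end{Example}

\begin{Example}[the module structures]\label{ex:module}
Let $\cF(\La)=\La_0$ and $\cF(\psi)=\psi$, but let $\La_0$ act on the model through the body map. This smooth functor has the same underlying Fr\'echet manifolds as $\R^{1|\underline0}(-)$. It is not representable, since $\La_0$ acts faithfully on the tangent spaces of $M(\La)$ whenever $p\ge1$. So the model must be prescribed as a module.

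Next, give $\cF(\La)=\La_0$ its usual module structure, and let $\cF(\psi)$ be the linear morphism obtained by keeping only the terms of order one in the images of the generators. This is a functor with the correct models, and each $\cF(\psi)$ is smooth along some algebra morphism. In general it is not $\psi$-smooth, so $\cF$ is not representable.
\end{Example}

\begin{Example}[tensor products]
Let $n=2$. Let $\tC$ consist of the algebras with any number of generators of degree $(0,1)$, at most one generator $z$ of degree $(1,1)$, and no others. By Theorem~\ref{thm:full}, $\SV$ is fully faithful. We have $\La_{(1,1)}=z\La_0$, where $z$ is read as $0$ if it is absent. The subfunctor $\cF(\La)=z^3\La_0$ is of finite type, because $z^3\La_0\simeq z\La_0$ as Fr\'echet $\La_0$-modules.

On the non-zero space $\cF(\R[[z]])$, the derivative of $\cF(\delta_{1/2})$ at the real point has neither $1$ nor $1/2$ as an eigenvalue. On any non-zero $\R^{\pq}(\R[[z]])$, the map $\delta_{1/2}$ has one of these eigenvalues. So $\cF$ is not representable, and closure under tensor products in Theorem~\ref{thm:main} cannot be replaced by regularity.
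\end{Example}

\appendix
\section{Smooth maps over a $\Zn$-Grassmann algebra}\label{app}

The inverse function theorem fails for general Fr\'echet spaces. It holds for $A_0$-smooth maps of $E=E(A)$, because these are triangular. For finite-dimensional algebras the triangular form is classical, see \cite{Shu}.

Let $\fn\subset A_0$ be the ideal of elements with zero body. Any $n+1$ degrees are linearly dependent. So every monomial of order $>n$ is divisible by a non-constant monomial of degree zero and order at most $n+1$. Hence $\fn$ is generated by finitely many monomials. The submodule $\fn^lE$ consists of the tuples of series whose monomials are all divisible by a product of $l$ non-constant monomials of degree zero. It is closed, and it contains every vector without terms of order $<l(n+1)$. Sorting the monomials accordingly, we get
\[
E=\prod_{l\ge0}E^{(l)},\qquad\fn^lE=\prod_{i\ge l}E^{(i)},
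\]
with finite-dimensional spaces $E^{(l)}\simeq\fn^lE/\fn^{l+1}E$. We write $y^{(l)}$, $y^{(\le l)}$ and $y^{(<l)}$ for the corresponding components of $y$. A \emph{box of depth $m$} is a set $W'\times\prod_{l>m}E^{(l)}$, with $W'$ open and convex in $E^{(\le m)}$. Boxes form a basis of the topology.

\begin{Lemma}\label{lem:tri}
Let $\psi$ be an endomorphism of $A$, and let $f$ be a $\psi$-smooth map from a box of depth $m$ to $E$. For every $l$, the component $f(y)^{(l)}$ depends only on $y^{(\le l)}$. For $l>m$,
\begin{equation}\label{eq:tri}
f(y)^{(l)}=S_l\big(y^{(0)}\big)\,y^{(l)}+Q_l\big(y^{(<l)}\big),
\end{equation}
where $S_l$ and $Q_l$ are smooth, and $S_l(y^{(0)})$ is the linear map induced by $d_yf$ on $\fn^lE/\fn^{l+1}E$.
\end{Lemma}

\begin{proof}
By semilinearity, $d_yf$ preserves each $\fn^lE$. Integration along segments gives the first claim. In particular, the map induced by $d_yf$ on $E/\fn E$ depends only on $y^{(0)}$. By semilinearity again, it determines the map induced on $\fn^lE/\fn^{l+1}E$. The latter is the partial derivative of $f^{(l)}$ with respect to $y^{(l)}$, and \eqref{eq:tri} follows.
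\end{proof}

\begin{Lemma}\label{lem:ift}
Let $f\colon E\to E$ be an $A_0$-smooth germ at $b$, such that every vector of $E$ is $\equiv_n$ to a vector in the image of $d_bf$. Then $f$ is a germ of an $A_0$-diffeomorphism.
\end{Lemma}

\begin{proof}
The hypothesis implies that $d_bf$ induces a surjection of $E/\fn E$ onto itself. The same then holds for $d_yf$ at all points $y$ of a box around $b$, of depth $m$ say. By $A_0$-linearity, the induced maps on all $\fn^lE/\fn^{l+1}E$ are onto, hence bijective. The ordinary inverse function theorem lets us shrink $W'$ so that $f^{(\le m)}$ maps it diffeomorphically onto an open set $W''$. The equations \eqref{eq:tri} can now be solved successively for $y^{(m+1)},y^{(m+2)},\dots$. This gives an inverse on $W''\times\prod_{l>m}E^{(l)}$, each component of which is a smooth function of finitely many variables. Its derivative is the inverse of an $A_0$-linear map, and so is $A_0$-linear.
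\end{proof}

\end{document}
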